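\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Hr}{\mathcal{H}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\intL}{\int_0^L}

\title{Stabilization of gravity water waves by a scaling argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alazard's estimate for the damping of two-dimensional gravity waves by an external pressure, with the same hypotheses and constants. The exact identity behind the estimate is obtained from one change of variables in the kinetic energy.
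\end{abstract}

\maketitle

\section{Introduction}

A wave tank can imitate the open sea only if the waves are absorbed when they reach its far end. One way to absorb them is to apply, near that end, a surface pressure which works against the motion. For linear models, we refer to Reid and Russell~\cite{RR} for boundary control and to Alazard, Marzuola and Wang~\cite{AMW} for decay rates under localized damping. For the nonlinear equations, Alazard~\cite{Stab} introduced a localized pressure law and proved that the energy satisfies an estimate of the form $\Hr(T)\le C\,T^{-1/2}\Hr(0)$ for $T\ge 1$. The free surface is subject to an explicit smallness condition, and $C$ depends explicitly on the frequency localization of the solution. Our purpose is to give a simpler proof of this theorem.

The difficulty lies in an exact identity for the time integral of the energy. In \cite{Stab} it is assembled from four ingredients:
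\begin{enumerate}
\item a multiplier identity for an auxiliary density $\Theta$;
\item a weighted equipartition identity, applied with two different weights;
\item a Pohozaev identity for the Dirichlet to Neumann operator, imported from \cite{Boundary};
\item another elliptic identity, which converts the cubic remainder into integrals over the fluid and the bottom.
\end{enumerate}
The same scheme has since been adapted to surface tension by Alazard~\cite{Cap}, to hydroelastic waves by Li and Yang~\cite{LY}, and to constant vorticity by Ding and Zhao~\cite{DZ}.

We use none of these four intermediate results. We compose the velocity potential with the map
\[
(x,y)\longmapsto \frac{1}{1+s}\big(x,\,y+s\rho(x)\big),
\]
which is a vertical shear followed by a dilation, and differentiate the energy at $s=0$. Hamilton's equations give one expression for the derivative, the change of variables gives another, and their equality is the identity. There are no cubic surface terms to collect and transform. The two hypotheses of the theorem also acquire a meaning: one says that the map sends the tank into itself, and the other bounds its distortion.

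The statements are due to Alazard, as are the pressure law, the weights $\zeta,\rho$ and the Cauchy--Schwarz estimates which end the proof. The closest precedent for our argument is the appendix of \cite{Boundary}. There, for the weight $m(x)=x$ and no pressure, Hamilton's equations and the shape derivative of the Dirichlet to Neumann operator replace the Pohozaev identity, although further integral identities are still needed. Alazard and Zuily~\cite{AZ} compute the time derivative of $\int\eta\psi\dx$ by a Rellich identity. The relation between scaling and integral identities for water waves is studied by Benjamin and Olver~\cite{BO}. It is also classical that identities of Pohozaev type can be obtained by deforming a solution; see Derrick~\cite{Derrick}, the domain contracting transformations of Reichel~\cite{Reichel}, and Bozhkov and Olver~\cite{BozOl}. What we add is a single deformation, depending on the solution, which produces the whole localized identity.

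\subsection*{Organization of the paper}
Section~\ref{S:main} contains the statements and Section~\ref{S:reg} specifies the class of solutions. Section~\ref{S:strategy} motivates the deformation. The proofs occupy Sections~\ref{S:identity} and~\ref{S:decay} and rely only on textbook results. Appendix~\ref{A:depth} shows that they also apply over a variable bottom.

\section{Main results}\label{S:main}

\subsection{The equations}
Fix $L,h,g>0$. At time $t$ the fluid fills
\[
\Omega(t)=\{(x,y): 0<x<L,\ -h<y<\eta(t,x)\}.
\]
The velocity potential $\phi$ is the variational solution of
\[
\Delta\phi=0\ \text{ in }\Omega(t),\qquad \phi|_{y=\eta}=\psi,\qquad
\partial_n\phi=0\ \text{ on the walls and the bottom}.
\]
Here $\nabla$ and $\Delta$ act in $(x,y)$, and the subscripts $t,x,y$ denote derivatives. Given an external pressure $P=P(t,x)$, the equations in the form of Zakharov~\cite{Zakharov} and Craig--Sulem~\cite{CS} are
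\begin{equation}\label{ww}
\eta_t=G(\eta)\psi,\qquad \psi_t+g\eta+N(\eta)\psi=-P,
\end{equation}
where, with $\nabla\phi$ evaluated at $y=\eta$,
\begin{equation}\label{GN}
\begin{aligned}
G(\eta)\psi&=\phi_y-\eta_x\phi_x,\\
N(\eta)\psi&=\tfrac12\phi_x^2-\tfrac12\phi_y^2+\eta_x\phi_x\phi_y
=\tfrac12|\nabla\phi|^2-\phi_y\,G(\eta)\psi .
\end{aligned}
\end{equation}
The energy is
\[
\Hr(t)=\frac g2\intL\eta^2\dx+\frac12\iint_{\Omega(t)}|\nabla\phi|^2\dy\dx .
\]
All solutions are regular in the sense of Definition~\ref{D:reg}, and $\|\cdot\|$ is the norm of $L^2(0,L)$.

\subsection{Integral identity}
Let $m\in C^\infty([0,L])$ vanish at $0$ and $L$. Following \cite{Stab}, set
\begin{equation}\label{weights}
\begin{aligned}
\zeta&=m\eta_x+\Big(\frac14+\frac{m_x}{2}\Big)\eta,\qquad&
\rho&=(m-x)\eta_x+\Big(\frac54+\frac{m_x}{2}\Big)\eta,\\
\Psi_1&=-m\psi_x+\Big(\frac14-\frac{m_x}{2}\Big)\psi,\qquad&
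F&=(x-m)\psi_x+\frac{1-m_x}{2}\,\psi,
\end{aligned}
\end{equation}
and $\Psi_2=F_x$. We also write
\begin{equation}\label{I}
I(t)=\intL\zeta\psi\dx=\intL\eta\Psi_1\dx ,
\end{equation}
the second equality being an integration by parts.

\begin{theo}\label{T:identity}
For any such $m$, any pressure $P$ and any regular solution of \eqref{ww}, one has at every time
\begin{equation}\label{identity}
\frac12\Hr+Q=-I'-\intL P\zeta\dx+\intL F\,G(\eta)\psi\dx+\iint_{\Omega(t)}\rho_x\phi_x\phi_y\dy\dx,
\end{equation}
where
\[
Q(t)=\frac12\intL(h+\rho)\,\phi_x^2(t,x,-h)\dx+\frac L2\int_{-h}^{\eta(t,L)}\phi_y^2(t,L,y)\dy .
\]
\end{theo}

\begin{rema}
The integral of \eqref{identity} over $[0,T]$ is Theorem~2.1 of \cite{Stab}, in the numbering of the arXiv version.
\end{rema}

\subsection{The external pressure}
Let $0<\delta\le L$ be the length of the beach. Take $\chi,m\in C^\infty([0,L])$ with
\begin{equation}\label{cutoff}
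\begin{gathered}
0\le\chi\le1,\qquad \chi=0\ \text{ on }[0,L-\delta],\qquad \chi=1\ \text{ on }[L-\delta/2,L],\\
m(x)=x\ \text{ on }[0,L-\delta/2],\qquad m(L)=0 .
\end{gathered}
\end{equation}
The pressure law of \cite{Stab} is
\begin{equation}\label{feedback}
P_x=\chi\overline V,\qquad \intL P\dx=0,\qquad\text{where}\quad
\overline V(t,x)=\int_{-h}^{\eta(t,x)}\phi_x(t,x,y)\dy .
\end{equation}

\subsection{A quantitative estimate}
The main result is Theorem~2.3 of \cite{Stab}.

\begin{theo}\label{T:decay}
Assume \eqref{cutoff}. Let $(\eta,\psi)$ be a regular solution of \eqref{ww}, \eqref{feedback} on $[0,T]$, with $\Hr(0)>0$, such that
\begin{equation}\label{small}
\rho\ge-h\quad\text{and}\quad|\rho_x|\le c<\frac12\qquad\text{on }[0,T]\times[0,L].
\end{equation}
Set
\[
C(m)=\sup_{[0,L]}m+\frac L2\sup_{[0,L]}\Big|\frac12-m_x\Big|,\qquad
N_{j,T}=\sup_{t\in[0,T]}\frac{\|\Psi_j(t)\|}{\sqrt{\Hr(0)}}\quad(j=1,2).
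\]
Then, for every $\alpha>0$,
\begin{equation}\label{decay}
T\Big(\frac12-c-\alpha\Big)\Hr(T)\le
\bigg(\frac{C(m)^2}{2\alpha g}+\sqrt T\,N_{2,T}+\frac{2\sqrt2}{\sqrt g}\,N_{1,T}\bigg)\Hr(0).
\end{equation}
\end{theo}

\begin{coro}\label{C:exp}
Suppose in addition that, for some $A\ge1$, one has $\|\Psi_j(t)\|\le A\sqrt{\Hr(t)}$ for $j=1,2$ and all $t\in[0,T]$. Then
\[
\Hr(t)\le3\exp(-\omega t/A^2)\,\Hr(0)\qquad(0\le t\le T),
\]
where $\omega>0$ depends only on $g$, $c$ and $C(m)$.
\end{coro}

\begin{rema}
The corresponding corollary in \cite{Stab} is phrased with bounds on $N_{j,T}$. It is derived by restarting \eqref{decay} at later times, which requires bounds relative to the energy at those times. We have made that hypothesis explicit, and we do not claim exponential decay without it.
\end{rema}

\section{Regular solutions}\label{S:reg}

\begin{defi}\label{D:reg}
A solution of \eqref{ww} on $[0,T]$ is regular if $\eta\ge-h/2$, if $\eta_x=\psi_x=0$ at $x=0$ and $x=L$, and if, for some $\sigma>5/2$,
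\[
\eta,\psi\in C^0([0,T];H^\sigma(0,L))\cap C^1([0,T];H^{\sigma-1}(0,L)).
\]
\end{defi}

This class contains the one used in \cite{Stab}, where existence is discussed. We need only two of its properties:
\begin{enumerate}
\item[(R1)] $\eta,\psi\in C^0([0,T];C^2([0,L]))\cap C^1([0,T];C^1([0,L]))$;
\item[(R2)] for each $t$, the potential $\phi(t)$ extends to a function in $C^2(\mathbb R^2)$.
\end{enumerate}
The first is the Sobolev embedding. For the second, reflect evenly across the walls and the bottom. Since $\eta_x=\psi_x=0$ at the walls, $\eta$ and $\psi$ become periodic functions of class $C^{2,\gamma}$ for some $\gamma\in(0,1)$, and $\phi$ solves the Dirichlet problem with data $\psi$ in the strip $\{-2h-\eta<y<\eta\}$. By Schauder theory, a harmonic function with $C^{2,\gamma}$ data on a $C^{2,\gamma}$ boundary is $C^{2,\gamma}$ up to that boundary and has a $C^{2,\gamma}$ extension across it \cite[Chapters 6 and 8]{GT}. We fix such an extension, still called $\phi$. The Schauder bounds are uniform in $t$, so compactness and uniqueness also show that the integrals in \eqref{identity} are continuous in $t$.

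In view of the boundary conditions and of \eqref{ww}, Green's formula reads
\begin{equation}\label{green}
\iint_{\Omega(t)}\nabla\phi\cdot\nabla v\dy\dx=\intL\eta_t\,v|_{y=\eta}\dx,\qquad v\in C^1(\overline{\Omega(t)}).
\end{equation}

\section{Strategy of the proof: a dilation and a shear}\label{S:strategy}

This section is only motivation. By Hamilton's equations, when $P=0$ the quantity $I'$ is the derivative of the energy as $(\eta,\psi)$ moves in the direction $(-\zeta,\Psi_1)$. The definitions \eqref{weights} give
\begin{equation}\label{direction}
-\zeta=(\eta-x\eta_x)-\rho,\qquad \Psi_1-F=-x\psi_x-\tfrac14\psi .
\end{equation}
Under \eqref{cutoff}, the term $F$ is supported in the beach and can be left to the damping. The other terms generate three elementary operations on the fluid.
\begin{itemize}
\item The pair $(\eta-x\eta_x,-x\psi_x)$ generates a dilation. In the plane this preserves the Dirichlet integral.
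\item The term $-\rho$ generates a vertical shear. It changes the Dirichlet integral at a relative rate of at most $\sup|\rho_x|$.
\item The term $-\frac14\psi$ multiplies the potential by a constant. It lowers the Dirichlet integral at the relative rate $\frac12$.
\end{itemize}
This accounts for the threshold $\frac12$ in \eqref{small}. The map $\Phi_s$ below performs the first two operations together. It moves $(x,y)$ towards the point $(0,\rho(x))$, so it sends the tank into itself when $\rho\ge-h$. Then $\phi\circ\Phi_s$ misses two thin layers, along the bottom and the right wall, and the energy of these layers is $sQ+o(s)$.

\section{Proof of Theorem~\ref{T:identity}}\label{S:identity}

The time $t$ is fixed and omitted from the notation.

\medskip
\noindent\textbf{Step 1: Hamilton's equations.}
Let $R=[0,L]\times[-h,1+\max\eta]$. A \emph{variation} is a $C^1$ curve
\[
s\longmapsto(\eta^s,u^s)\in C^0([0,L])\times C^1(R),\qquad(\eta^0,u^0)=(\eta,\phi),
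\]
defined for small $s$, possibly on one side of $0$ only. The functions $u^s$ are not required to be harmonic or to satisfy any boundary condition. Put $\Omega^s=\{0<x<L,\ -h<y<\eta^s(x)\}$ and
\[
\psi^s(x)=u^s(x,\eta^s(x)),\qquad
E(s)=\frac g2\intL(\eta^s)^2\dx+\frac12\iint_{\Omega^s}|\nabla u^s|^2\dy\dx .
\]
A dot denotes the derivative in $s$ at $s=0$. The next lemma is Zakharov's computation~\cite{Zakharov}.

\begin{lemm}\label{L:hamilton}
For every variation,
\[
\dot E=\intL\big(\eta_t\,\dot\psi-(\psi_t+P)\,\dot\eta\big)\dx .
\]
\end{lemm}

\begin{proof}
Differentiating the integrals gives
\[
\dot E=\intL\Big(g\eta+\frac12|\nabla\phi|^2\big|_{y=\eta}\Big)\dot\eta\dx+\iint_\Omega\nabla\phi\cdot\nabla\dot u\dy\dx .
\]
On the free surface $\dot u=\dot\psi-\phi_y\dot\eta$, so the last integral equals $\intL\eta_t(\dot\psi-\phi_y\dot\eta)\dx$ by \eqref{green}. By \eqref{GN} and \eqref{ww}, the total coefficient of $\dot\eta$ is $g\eta+N(\eta)\psi=-\psi_t-P$.
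\end{proof}

\noindent\textbf{Step 2: the deformation.}
For small $s\ge0$, define
\[
\Phi_s(x,y)=\frac{\big(x,\,y+s\rho(x)\big)}{1+s},\qquad
u^s=\frac{\phi\circ\Phi_s}{(1+s)^{1/4}},\qquad
\eta^s(x)=(1+s)\,\eta\Big(\frac{x}{1+s}\Big)-s\rho(x).
\]
This is a variation, because $\eta,\phi\in C^2$ and $\rho\in C^1$. The map $\Phi_s$ sends the graph of $\eta^s$ into the graph of $\eta$, so $\psi^s(x)=(1+s)^{-1/4}\psi(x/(1+s))$. By \eqref{direction},
\[
\dot\eta=-\zeta,\qquad\dot\psi=\Psi_1-F .
\]
The integration by parts in \eqref{I} gives $I'=\intL(\eta_t\Psi_1+\zeta\psi_t)\dx$. Hence Lemma~\ref{L:hamilton} yields
\begin{equation}\label{first}
\dot E=I'+\intL P\zeta\dx-\intL F\eta_t\dx .
\end{equation}

\medskip
\noindent\textbf{Step 3: the change of variables.}
We now compute $\dot E$ from the definition of $E$. Since $\eta\zeta=\frac12(m\eta^2)_x+\frac14\eta^2$ and $m(0)=m(L)=0$, the potential energy contributes $-\frac g4\intL\eta^2\dx$.

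For the kinetic energy, the chain rule and the continuity of $\rho_x$ give, uniformly on $R$,
\[
|\nabla u^s|^2=(1+s)^{-5/2}\big(|\nabla\phi|^2+2s\rho_x\phi_x\phi_y\big)\circ\Phi_s+o(s).
\]
The map $\Phi_s$ is injective with Jacobian $(1+s)^{-2}$. Therefore
\begin{equation}\label{kinetic}
\frac12\iint_{\Omega^s}|\nabla u^s|^2\dy\dx
=\frac1{\sqrt{1+s}}\iint_{\Phi_s(\Omega^s)}\Big(\frac12|\nabla\phi|^2+s\rho_x\phi_x\phi_y\Big)\dy\dx+o(s),
\end{equation}
where
\[
\Phi_s(\Omega^s)=\Big\{0<x<\frac L{1+s},\quad-h+\frac s{1+s}\big(h+\rho((1+s)x)\big)<y<\eta(x)\Big\}.
\]
This is $\Omega$ with its right wall moved inwards by $sL+o(s)$ and its bottom raised by the signed amount $s(h+\rho)+o(s)$. As $\phi_x=0$ on the wall and $\phi_y=0$ on the bottom,
\[
\frac12\iint_{\Phi_s(\Omega^s)}|\nabla\phi|^2\dy\dx=\frac12\iint_\Omega|\nabla\phi|^2\dy\dx-sQ+o(s).
\]
Inserting this in \eqref{kinetic} and adding the potential energy, we find
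\begin{equation}\label{second}
\dot E=-\frac12\Hr-Q+\iint_\Omega\rho_x\phi_x\phi_y\dy\dx .
\end{equation}
Equating \eqref{first} and \eqref{second} gives \eqref{identity}. \qed

\section{Proof of Theorem~\ref{T:decay}}\label{S:decay}

We need the classical energy balance. It also follows from Lemma~\ref{L:hamilton}, without differentiating $\phi$ in time.

\begin{lemm}\label{L:energy}
The energy is of class $C^1$, and $\Hr'=-\intL P\eta_t\dx$.
\end{lemm}

\begin{proof}
By \eqref{green}, $\Hr=\frac12\intL(g\eta^2+\psi\eta_t)\dx$, which is continuous. The pressure is continuous by \eqref{ww}, since $\nabla\phi|_{y=\eta}$ is a continuous function of $(\eta_x,\eta_t,\psi_x)$. Fix $t$, write $\phi=\phi(t)$, and consider the variation
\[
\eta^s=\eta(t+s),\qquad u^s(x,y)=\phi(x,y)+\psi(t+s,x)-\phi(x,\eta^s(x)),
\]
for which $\psi^s=\psi(t+s)$. Dirichlet's principle and Lemma~\ref{L:hamilton} give, for either sign of $s$,
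\[
\Hr(t+s)\le E(s)=\Hr(t)-s\intL P\eta_t\dx+o(|s|).
\]
Set $f(t)=\Hr(t)+\int_0^t\intL P\eta_t$. Then $f(t)$ and $f(T-t)$ are continuous with nonpositive upper right derivatives. Both are nonincreasing, so $f$ is constant.
\end{proof}

\noindent\textbf{Step 1: the dissipation and the observation term.}
If $v$ depends only on $x$, then \eqref{green} reads $\intL v\eta_t\dx=\intL v_x\overline V\dx$. Taking $v=P$ and using $0\le\chi\le1$, we get
\begin{equation}\label{dissipation}
-\Hr'=\intL\chi\overline V^2\dx\ge\|P_x\|^2 .
\end{equation}
Next take $v=F$. Since $F=0$ on $[0,L-\delta/2]$ and $\overline V=P_x$ on $[L-\delta/2,L]$,
\begin{equation}\label{observation}
\intL F\eta_t\dx=\intL\Psi_2P_x\dx\le\|\Psi_2\|\sqrt{-\Hr'} .
\end{equation}

\medskip
\noindent\textbf{Step 2: the pressure term.}
Let $M=\sup|\frac12-m_x|$. We first note that $\sup|m|\le\sup m+ML/4$, even if $m$ changes sign. Indeed $m(x)=x$ on $[0,L/2]$, while for $x\ge L/2$,
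\[
2m(x)=\frac L2+\int_{L/2}^xm_x-\int_x^Lm_x\ge x-\frac L4-\frac{ML}2\ge-\frac{ML}2 .
\]
As $P$ has mean zero, Wirtinger's inequality gives $\|P\|\le\frac L\pi\|P_x\|\le\frac L2\|P_x\|$. Integrating by parts as in \eqref{I}, we obtain
\[
\Big|\intL P\zeta\dx\Big|=\Big|\intL\eta\Big(-mP_x+\frac12\Big(\frac12-m_x\Big)P\Big)\dx\Big|\le C(m)\,\|\eta\|\,\|P_x\| .
\]
By Young's inequality, the bound $\frac g2\|\eta\|^2\le\Hr$ and \eqref{dissipation},
\begin{equation}\label{pressure}
\Big|\intL P\zeta\dx\Big|\le\alpha\Hr-\lambda\Hr',\qquad\text{where}\quad\lambda=\frac{C(m)^2}{2\alpha g}.
\end{equation}

\medskip
\noindent\textbf{Step 3: conclusion.}
Put $\kappa=\frac12-c-\alpha$. We may assume $\kappa>0$, since \eqref{decay} is trivial otherwise. By \eqref{small}, $Q\ge0$ and the last term of \eqref{identity} is at most $c\Hr$. With \eqref{observation} and \eqref{pressure}, Theorem~\ref{T:identity} gives
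\begin{equation}\label{lyapunov}
\kappa\Hr+\ddt\big(\lambda\Hr+I\big)\le\|\Psi_2\|\sqrt{-\Hr'} .
\end{equation}
Since $\Hr$ is nonincreasing, we have $T\Hr(T)\le\int_0^T\Hr\dt$. The Cauchy--Schwarz inequality gives
\[
|I|\le\|\eta\|\,\|\Psi_1\|\le\sqrt{2/g}\;N_{1,T}\,\Hr(0),\qquad
\int_0^T\|\Psi_2\|\sqrt{-\Hr'}\dt\le\sqrt T\,N_{2,T}\,\Hr(0).
\]
Integrating \eqref{lyapunov} over $[0,T]$ now proves \eqref{decay}. \qed

\begin{proof}[Proof of Corollary~\ref{C:exp}]
Choose $\alpha=\kappa=\frac12(\frac12-c)$. The right-hand side of \eqref{lyapunov} is at most $\frac\kappa2\Hr-\frac{A^2}{2\kappa}\Hr'$. Set
\[
\Lambda=\lambda+\frac{A^2}{2\kappa}+2A\sqrt{2/g},\qquad\mathcal L=\Lambda\Hr+I .
\]
Since $|I|\le A\sqrt{2/g}\,\Hr$, we have $\frac12\Lambda\Hr\le\mathcal L\le\frac32\Lambda\Hr$. Since $\Hr'\le0$, we also have $\mathcal L'\le-\frac\kappa2\Hr\le-\frac\kappa{3\Lambda}\mathcal L$. Thus $\Hr(t)\le3e^{-\kappa t/(3\Lambda)}\Hr(0)$. Finally, $\Lambda/A^2$ is bounded in terms of $g$, $c$ and $C(m)$, because $A\ge1$.
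\end{proof}

\appendix
\section{Variable depth}\label{A:depth}

Let the bottom be $\{y=-h(x)\}$, with $h\in C^1([0,L])$, and replace $h$ by $h(x)$ in the definitions of $\Omega(t)$ and $\overline V$. In this setting we take the regularity of the solution as a hypothesis.

\begin{prop}
Consider a solution with $\eta>-h$ which satisfies \textup{(R1)} and \textup{(R2)}. Then Theorem~\ref{T:identity} holds with
\[
Q=\frac12\intL(h-xh_x+\rho)\,|\nabla\phi|^2\big|_{y=-h(x)}\dx+\frac L2\int_{-h(L)}^{\eta(t,L)}\phi_y^2(t,L,y)\dy .
\]
Theorem~\ref{T:decay} and Corollary~\ref{C:exp} hold with the same constants, provided that the condition $\rho\ge-h$ is replaced by $\rho\ge-h+xh_x$.
\end{prop}

\begin{proof}
Use $h(x)$ in the definition of $\Omega^s$ and $\max h$ in that of $R$. The flatness of the bottom entered only through the description of $\Phi_s(\Omega^s)$ and the resulting formula for $Q$. The lower boundary of this set is now
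\[
y=\frac{(s\rho-h)((1+s)x)}{1+s}=-h(x)+s\,(h-xh_x+\rho)(x)+o(s),
\]
which gives the new $Q$. Section~\ref{S:decay} uses only that $Q\ge0$.
\end{proof}

In particular, the additional term has the favorable sign when the bottom rises towards the absorbing zone.

\end{document}
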